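\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\hat}{\widehat}

\title[A short proof of nonlinear smoothing]
{A short proof of nonlinear smoothing for the periodic dispersion generalized Benjamin-Ono equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Shin's nonlinear smoothing theorem for the periodic dispersion generalized Benjamin-Ono equations with polynomial nonlinearity. It covers every degree and the whole range of exponents, including the endpoint gain of $\alpha-1$ derivatives. In place of iterated normal form reductions, we test the equation against one explicit approximate solution of a linear adjoint equation. What remains is handled by one integration by parts in time and an elementary counting lemma.
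\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of
\begin{equation}\label{eq:dgbo}
\begin{cases}
\partial_t u+\partial_xD_x^{\alpha}u+\partial_xP(u)=0,\\
u(\cdot,0)=g\in H^s(\T),
\end{cases}
\qquad (x,t)\in\T\times[-T,T].
\end{equation}
Here $1<\alpha<2$, the operator $D_x^\alpha$ has symbol $|\xi|^\alpha$, and $P(y)=\sum_{n=0}^dc_ny^n$ is a real polynomial of degree $d\ge2$. The flow preserves the mean of $u$, which we take to be zero. The question is whether $u$ differs from the free evolution of $g$ by a function smoother than $g$. This is called nonlinear smoothing.

For $\alpha=2$, smoothing on the torus was proved by Erdo\u{g}an and Tzirakis \cite{ET} for KdV and by Oh and Stefanov \cite{OS} for generalized KdV. Both use the normal form method \cite{Sh,BIT}. For $1<\alpha<2$ it was proved by Shin \cite{Shin}. In this range a normal form step gains only $\alpha-1$ derivatives, while the nonlinearity loses one. Shin therefore iterates, and the number of steps is unbounded as $\alpha\to1$. The resonant terms created along the way are controlled by combinatorial cancellation identities \cite[Lemmas 4.2, 4.3 and 5.4]{Shin}. That proof also needs a separate series of multilinear estimates for $d=2$, as well as the bilinear Strichartz estimates and the local theory of Molinet and Tanaka \cite{MT}. We know of no other proof in the literature. The one given here is direct and treats all $d$ and $\alpha$ together.

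\subsection{Main result}
Put $S(t):=e^{-t\partial_xD_x^\alpha}$. Following \cite{CKSTT,Shin}, we remove the mean transport speed by a translation:
\[
\cG u(x,t):=u\Big(x+\int_0^tm(t')\,dt',\,t\Big),\qquad m(t):=\frac1{2\pi}\int_\T P'(u(x,t))\,dx.
\]

\begin{thm}[{\cite[Theorem 1.1]{Shin}}]\label{thm:main}
Let $1<\alpha<2$ and $d=\deg P\ge2$, and set
\[
s(d,\alpha):=\begin{cases}1-\frac\alpha2,&d=2,\\ 1-\frac\alpha4,&d=3,\\ \frac12+\frac1{3\alpha},&d\ge4,\end{cases}
\qquad
a(d,\alpha):=\begin{cases}2s+\alpha-2,&d=2,\\ 2s+\frac\alpha2-2,&d=3,\\ \frac{3\alpha}{\alpha+1}s-\frac{3\alpha+2}{2(\alpha+1)},&d\ge4.\end{cases}
\]
Assume that $s>s(d,\alpha)$, $0\le a<a(d,\alpha)$ and $a\le\alpha-1$. Then every mean-zero distributional solution $u\in C([-T,T],H^s)$ of \eqref{eq:dgbo} satisfies
\[
\cG u(t)-S(t)g\in C([-T,T],H^{s+a}).
\]
\end{thm}

The proof bounds the norm of this difference in terms of $\alpha,s,a,P,T$ and $\sup_t\|u(t)\|_{H^s}$. It works on the given solution, so it needs neither well-posedness nor approximation by smooth solutions. The separate well-posedness result for $\alpha>\frac32$ in \cite[Theorem 1.2]{Shin} is not treated here.

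\begin{remark}
In \cite{Shin} the free evolution and the translation are both printed with the opposite sign, which corresponds to reversing time in \eqref{eq:dgbo}. We use the signs and the normalization for which $S(t)$ is the linear flow of \eqref{eq:dgbo} and $\cG u$ solves the gauged equation \cite[(3.1)]{Shin}.
\end{remark}

\subsection{Basic notations}
\begin{itemize}
\item We write $\omega(\xi):=\xi|\xi|^\alpha$, $\lb\xi\rb:=1+|\xi|$, $\Z_*:=\Z\setminus\{0\}$ and $\cL:=\partial_t+\partial_xD_x^\alpha$. On the $\xi$th Fourier coefficient, $\cL$ acts as $\partial_t+i\omega(\xi)$.
\item The torus $\T=\R/2\pi\Z$ carries the measure $dx/2\pi$. We use the \emph{bilinear} pairing $(f_1,f_2):=\frac1{2\pi}\int_\T f_1f_2\,dx$. Since $\omega$ is odd, $S(t)$ preserves this pairing, and $\frac d{dt}(f_1,f_2)=(\cL f_1,f_2)+(f_1,\cL f_2)$.
\item $N\in\{1,2,4,\dots\}$ is dyadic. The sharp Fourier projections onto
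\[
I_N:=\{\xi\in\Z:N\le|\xi|<2N\}\quad\text{and}\quad\tilde I_N:=\{\xi\in\Z:N/2\le|\xi|\le3N\}
\]
are $Q_N$ and $\tilde Q_N$. The projection onto $|\xi|\ge M$ is $Q_{\ge M}$.
\item Constants in $\lesssim$ and $\approx$ may depend on $\alpha,s,a,P,T$ and on a bound for $\sup_t\|u(t)\|_{H^s}$. They never depend on $N$, on $t$, or on the function $h$ below.
\end{itemize}

\subsection{Comments on the proof}
At frequency $N$, the main part of the gauged nonlinearity is $\partial_x(Vu)$. Here $V$ consists of the low-frequency waves in $P'(u)-m$ whose phase velocity is well below the group velocity at frequency $N$. We look for a solution of the adjoint equation $(\cL+V\partial_x)\varphi=0$ in the form $e^{i(kx-\omega(k)t)}e^{\theta_k}$ with $k\in I_N$, and choose $\theta_k$ to cancel the term $ikV$. The gap between the two velocities gives
\[
\theta_k,\ \partial_x\theta_k=O(N^{1-\alpha})
\]
when $s>\frac12$. The dispersive operator obeys the chain rule up to an error of size $N^{\alpha-1}|\partial_x\theta_k|^2=O(N^{1-\alpha})$. Thus $\varphi$ is within $O(N^{1-\alpha})$ of a free wave, and it solves the adjoint equation with an error of the same size. Pairing $u$ with $\varphi$ gives the gain of $\alpha-1$ derivatives. This use of the chain rule replaces both the iteration and the cancellation identities of \cite{Shin}.

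The ingredients have well-known ancestors. The factor $e^{\theta_k}$ is a form of Tao's gauge transform \cite{T}. Versions for fractional dispersion were developed by Herr, Ionescu, Kenig and Koch \cite{HIKK}, by Said \cite{Sa1,Sa2}, who treats the torus, and by Ai and Liu \cite{AL}. Putting the first Picard correction in an exponent is known in wave propagation as the Rytov approximation. Here the gauge acts on the test function and its phase has the exact resonance function in the denominator, so all its errors can be estimated by absolutely convergent Fourier series.

Lemma \ref{lem:cases} is a variant of the frequency decompositions in \cite{OS} and \cite[Lemma 2.3]{Shin}, and the exponents for $d\ge3$ arise from the same interactions as in \cite[Section 6.3]{Shin}. Lemma \ref{lem:count} is a discrete counterpart of the bilinear estimates of \cite{MT}, proved by the counting argument of Zygmund and Bourgain \cite{Z,B}. Controlling time oscillation through the equation alone is an idea used in \cite{MV}, and the reduction to sums over level sets of the resonance function is in the spirit of \cite{COS}. No result from these papers is assumed.

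\subsection{Outline of the paper}
Section \ref{sec:res} contains two elementary lemmas about $\omega$. The test function is built in Section \ref{sec:test}. In Section \ref{sec:smoothing} we bound the rest of the nonlinearity and deduce Theorem \ref{thm:main}.

\section{Analysis of the resonance function}\label{sec:res}

Fix
\[
J:=\Big\lceil\frac4{\alpha-1}\Big\rceil,\qquad\epsilon:=\frac1{4dJ},
\]
so that $\epsilon\le\frac1{32}$, $d\epsilon\le\frac14$ and $(J+1)d\epsilon\le\frac12$. For a tuple $\vec\eta=(\eta_1,\dots,\eta_r)\in\Z_*^r$ with $1\le r\le d-1$, write $\eta:=\sum_j\eta_j$ and $\tau:=\sum_j\omega(\eta_j)$. Given $N$, we call $\vec\eta$ \emph{slow} if
\begin{equation}\label{eq:slow}
\max_j|\eta_j|\le\epsilon N,\qquad\eta\ne0,\qquad|\tau|\le\tfrac14N^\alpha|\eta|.
\end{equation}
For $2\le n\le d$, define a bounded symmetric function on $\Z_*^n$ by
\[
\mu_n(\xi_1,\dots,\xi_n):=1-\#\big\{j:\text{the tuple with $\xi_j$ deleted is slow or has sum zero}\big\}.
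\]
It will be the symbol of the part of $u^n$ that is removed neither by $\cG$ nor by the test function. The first lemma describes its support.

\begin{lem}\label{lem:cases}
Let $\xi_0+\dots+\xi_n=0$ with $\xi_0\in\tilde I_N$, $|\xi_1|\ge\dots\ge|\xi_n|\ge1$ and $\mu_n(\xi_1,\dots,\xi_n)\ne0$. Put $\Omega:=\sum_{j=0}^n\omega(\xi_j)$. Then one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $|\xi_2|>\epsilon N$ and $|\Omega|\gtrsim N|\xi_1|^\alpha$;
\item $n\ge3$, $|\xi_1|\approx|\xi_2|$ and $|\xi_3|\gtrsim N$;
\item $n\ge4$, $N/4\le|\xi_1|\le4N$, $|\xi_3|\approx|\xi_2|\le N/8$ and $|\xi_2|^\alpha|\xi_4|\gtrsim N^\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\xi_j=0$ for $j>n$.

\smallskip
\noindent\textbf{Case 1: $|\xi_2|>\epsilon N$.}
Then $|\xi_1|\le3N+d|\xi_2|\lesssim|\xi_2|$. Let $0<\epsilon'\le\epsilon$ be a constant to be chosen. If $|\xi_3|>\epsilon'N$, then (b) holds, so assume $|\xi_3|\le\epsilon'N$. For $x\ge y\ge0$,
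\[
\omega(x+y)-\omega(x)-\omega(y)\ge(\alpha+1)x^\alpha y-y^{\alpha+1}\ge\tfrac14(x+y)^\alpha y.
\]
By symmetry, $|\sum_{j=1}^3\omega(x_j)|\ge\frac14\max_j|x_j|^\alpha\min_j|x_j|$ whenever $x_1+x_2+x_3=0$. Apply this to $\xi_1$, $\xi_2$ and $\xi_0+\xi_3+\dots+\xi_n$, all of modulus at least $\epsilon N$. With the mean value theorem, we get
\[
|\Omega|\ge\tfrac\epsilon4N|\xi_1|^\alpha-C_d\,\epsilon'N^{\alpha+1}.
\]
Since $|\xi_1|>\epsilon N$, this gives (a) once $\epsilon'$ is small in terms of $\epsilon$ and $d$.

\smallskip
\noindent\textbf{Case 2: $|\xi_2|\le\epsilon N$.}
Then $N/4\le|\xi_1|\le4N$. For $j\ge2$, the tuple with $\xi_j$ deleted is not slow because it contains $\xi_1$, and its sum is $-\xi_0-\xi_j\ne0$. As $\mu_n\ne0$, the tuple $\vec\eta=(\xi_2,\dots,\xi_n)$ must also have nonzero sum and fail to be slow. Therefore
\[
\tfrac14N^\alpha|\eta|<|\tau|\le3|\xi_2|^\alpha|\xi_2+\xi_3|+d|\xi_4|^{\alpha+1}\le3|\xi_2|^\alpha|\eta|+4d|\xi_2|^\alpha|\xi_4|.
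\]
Since $3|\xi_2|^\alpha\le\frac18N^\alpha$, we obtain $N^\alpha\le N^\alpha|\eta|\lesssim|\xi_2|^\alpha|\xi_4|$. In particular $n\ge4$ and $|\eta|\lesssim|\xi_4|$. Hence $|\xi_2|\le|\eta|+d|\xi_3|\lesssim|\xi_3|$, and (c) holds.
\end{proof}

In cases (b) and (c) we have no lower bound for $|\Omega|$. We use instead that it is rarely small.

\begin{lem}\label{lem:count}
Fix $\gamma,c>0$. Let $f_0,\dots,f_3\in\ell^2(\Z)$ be nonnegative. Uniformly in $p\in\Z$ and $\lambda\in\R$,
\[
\sum_{\xi_0+\dots+\xi_3=p}\Big\lb\frac{\omega(\xi_0)+\dots+\omega(\xi_3)-\lambda}N\Big\rb^{-1-\gamma}\prod_{j=0}^3f_j(\xi_j)\lesssim_{\gamma,c}K\prod_{j=0}^3\|f_j\|_{\ell^2}
\]
in each of the following situations:
\begin{enumerate}[label=(\roman*)]
\item all $f_j$ are supported in $|\xi|\ge cN$, and $K=N^{1-\alpha/2}$;
\item $f_0,f_1$ are supported in $|\xi|\ge N/4$, $f_2,f_3$ are supported in $|\xi|\le N/8$, and $K=1$.
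\end{enumerate}
\end{lem}

\begin{proof}
We may assume that the supports are finite. Put $\nu(\xi):=\lfloor\omega(\xi)/N\rfloor$ and
\[
F_j(x,y):=\sum_\xi f_j(\xi)e^{i(\xi x+\nu(\xi)y)},\qquad(x,y)\in\T^2.
\]
On the terms with $\sum_j\nu(\xi_j)=l$, the weight is comparable to $\lb l-\lambda/N\rb^{-1-\gamma}$, which is summable in $l\in\Z$ uniformly in $\lambda$. The sum of $\prod_jf_j(\xi_j)$ over these terms is the Fourier coefficient of $F_0F_1F_2F_3$ at $(p,l)$. So it suffices to show that $\|F_0F_1F_2F_3\|_{L^1}\lesssim K\prod_j\|f_j\|_{\ell^2}$.

By Plancherel and Cauchy-Schwarz, $\|F_iF_j\|_{L^2}^2\le K_{ij}\|f_i\|_{\ell^2}^2\|f_j\|_{\ell^2}^2$. Here $K_{ij}$ is the supremum over $q,l\in\Z$ of the number of $\xi\in\supp f_j$ such that $q-\xi\in\supp f_i$ and
\[
\psi(\xi):=\omega(\xi)+\omega(q-\xi)\in[Nl,Nl+2N].
\]

In (ii), the real $\xi$ with $|\xi|\le N/8$ and $|q-\xi|\ge N/4$ form at most two intervals, on which $|\psi'|\gtrsim N^\alpha\ge N$. Thus $K_{02},K_{13}\lesssim1$, and we apply Cauchy-Schwarz to $(F_0F_2)(F_1F_3)$.

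In (i), by splitting each $f_j$ in two we may assume that it is supported in one of the half-lines $\pm\xi\ge cN$. The real $\xi$ for which $\xi$ and $q-\xi$ both lie in that half-line form an interval, on which $|\psi''|\gtrsim N^{\alpha-1}$. The condition on $\psi$ then confines $\xi$ to at most two intervals of length $O((N/N^{\alpha-1})^{1/2})$. So $K_{jj}\lesssim K$, which gives $\|F_j\|_{L^4}\lesssim K^{1/4}\|f_j\|_{\ell^2}$. H\"older's inequality finishes the proof.
\end{proof}

\section{Construction of the test function}\label{sec:test}

\subsection{The gauged equation}
From now on $s,a,u$ are as in Theorem \ref{thm:main}. Since $\frac1{3\alpha}+\frac\alpha4\ge\frac1{\sqrt3}>\frac12$, we have $s(4,\alpha)>s(3,\alpha)>\frac12$. For $d\ge4$ it follows that
\[
a(4,\alpha)=\tfrac{3\alpha}{\alpha+1}\big(s-s(4,\alpha)\big)<2\big(s-s(3,\alpha)\big)=a(3,\alpha).
\]
Thus $s>\frac12$ and $a<a(3,\alpha)$ whenever $d\ge3$.

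Put $\delta:=0$ if $s>\frac12$. Otherwise $d=2$, and we put $\delta:=\frac12(\alpha-1-a)$, which exceeds $\frac12-s$ because $a<2s+\alpha-2$. In all cases
\begin{equation}\label{eq:delta}
s>0,\qquad s+\delta>\tfrac12,\qquad0\le2\delta\le\alpha-1-a,\qquad\delta=0\ \text{ if }d\ge3.
\end{equation}
These conditions give the standard product estimate $\|f_1f_2\|_{H^{s-\delta}}\lesssim\|f_1\|_{H^s}\|f_2\|_{H^s}$. Indeed, for $\xi=\xi_1+\xi_2$ with $|\xi_1|\ge|\xi_2|$,
\[
\lb\xi\rb^{s-\delta}\lesssim\lb\xi_1\rb^s\lb\xi_2\rb^s\big(\lb\xi_2\rb^{-s-\delta}+\lb\xi\rb^{-s-\delta}\big),
\]
and Young's inequality applies because $\lb\xi\rb^{-s-\delta}\in\ell^2$. Hence $P(u)\in C([-T,T],H^{s-\delta})$, the function $m$ is continuous, and each Fourier coefficient of $u$ is $C^1$ in time.

We now rename $\cG u$ as $u$. This does not change $m$, $g$ or the $H^s$ norm. The new $u$ has mean zero, lies in $C([-T,T],H^s)$, and satisfies
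\begin{equation}\label{eq:gauged}
\cL u=-\partial_x\big(P(u)-mu\big).
\end{equation}
Our estimates involve $u$ through the majorant
\[
U(\xi,t):=|\hat u(\xi,t)|+|\xi|^{-1-\delta}|\hat{\cL u}(\xi,t)|,\qquad\xi\in\Z_*.
\]
By \eqref{eq:gauged}, the product estimate and Cauchy-Schwarz, uniformly in $t$,
\begin{equation}\label{eq:U}
\big\||\xi|^sU\big\|_{\ell^2}\lesssim1,\qquad\big\||\xi|^{-\delta}U\big\|_{\ell^1}\lesssim1.
\end{equation}
The Leibniz rule gives
\begin{equation}\label{eq:dt}
\Big|\Big(\partial_t+i\sum_{j=1}^n\omega(\xi_j)\Big)\prod_{j=1}^n\hat u(\xi_j)\Big|\le n\max_j|\xi_j|^{1+\delta}\prod_{j=1}^nU(\xi_j).
\end{equation}

\subsection{The phase}
Fix $N$. For $\vec\eta\in\Z_*^r$ put $u_{\vec\eta}:=(r+1)c_{r+1}\prod_{j=1}^r\hat u(\eta_j)$. Then $P'(u)-m$ is the sum of $u_{\vec\eta}\,e^{i\eta x}$ over all tuples with $1\le r\le d-1$ and $\eta\ne0$. Keeping only the finitely many slow tuples, define
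\[
V:=\sum_{\vec\eta\text{ slow}}u_{\vec\eta}\,e^{i\eta x},\qquad
\theta_k:=-k\sum_{\vec\eta\text{ slow}}\frac{u_{\vec\eta}\,e^{i\eta x}}{\omega(k+\eta)-\omega(k)-\tau}\quad(k\in I_N).
\]
These are trigonometric polynomials in $x$ of degree at most $d\epsilon N$, with $C^1$ coefficients. Since $\omega'(\xi)\ge\frac12N^\alpha$ for $|\xi|\ge N/2$, condition \eqref{eq:slow} yields
\begin{equation}\label{eq:denominator}
|\omega(k+\eta)-\omega(k)-\tau|\ge\tfrac14N^\alpha|\eta|.
\end{equation}

Let $e_k:=e^{i(kx-\omega(k)t)}$ and $\cL_kf:=e_k^{-1}\cL(e_kf)$. On the $\eta$th Fourier coefficient, $\cL_k$ acts as $\partial_t+i(\omega(k+\eta)-\omega(k))$. For a family $(f_k)_{k\in I_N}$ of trigonometric polynomials, set
\[
\|f_k\|_A:=\sum_{\eta\in\Z}\max_{k\in I_N}|\hat{f_k}(\eta)|.
\]
This is a norm of the whole family, and it is submultiplicative. We regard $V$ as a family independent of $k$. All bounds below hold at each time.

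\begin{lem}\label{lem:phase}
We have $\cL_k\theta_k=-ikV+\rho_k$, with
\[
\|V\|_A\lesssim N^\delta,\qquad\|\theta_k\|_A\le\|\partial_x\theta_k\|_A\lesssim N^{1-\alpha+\delta},\qquad\|\rho_k\|_A\lesssim N^{1-\alpha+2\delta}.
\]
\end{lem}

\begin{proof}
Tuples with $r\ge2$ occur only when $d\ge3$, and then $\delta=0$ and $s>\frac12$. So \eqref{eq:U} gives $\sum_{\vec\eta\text{ slow}}|u_{\vec\eta}|\lesssim N^\delta$. Together with \eqref{eq:denominator}, this proves the bounds for $V$ and $\theta_k$.

The identity holds with
\[
\rho_k=-k\sum_{\vec\eta\text{ slow}}\frac{(\partial_t+i\tau)u_{\vec\eta}}{\omega(k+\eta)-\omega(k)-\tau}\,e^{i\eta x}.
\]
By \eqref{eq:dt} and \eqref{eq:denominator},
\[
\|\rho_k\|_A\lesssim N^{1-\alpha}\sum_{\vec\eta\text{ slow}}\frac{\max_j|\eta_j|^{1+\delta}}{|\eta|}\prod_{j=1}^rU(\eta_j).
\]
The terms with $r=1$ contribute at most $\sum_{1\le|\eta|\le N}|\eta|^\delta U(\eta)\lesssim N^{2\delta}$ to the sum. For $r\ge2$ we may assume $|\eta_1|\ge\dots\ge|\eta_r|$. If $|\eta_1|>2|\eta|$, then $|\eta_2|\approx|\eta_1|$. As $2s>1$, in all cases
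\[
\frac{|\eta_1|}{|\eta|}\lesssim1+\frac{|\eta_1|^s|\eta_2|^s}{|\eta|^{2s}}.
\]
The first term contributes at most $\|U\|_{\ell^1}^r\lesssim1$. For the second, fix $\eta,\eta_3,\dots,\eta_r$ and use Cauchy-Schwarz in $\eta_1$. The contribution is at most $\||\xi|^sU\|_{\ell^2}^2\|U\|_{\ell^1}^{r-2}\sum_{\eta\ne0}|\eta|^{-2s}\lesssim1$.
\end{proof}

\subsection{The exponential}

\begin{prop}\label{prop:test}
Let $h$ be complex-valued, with $h=Q_Nh$ and $\|h\|_{L^2}=1$. There is a function $\varphi$, of class $C^1$ in time, such that $\varphi$ and $(\cL+V\partial_x)\varphi$ have Fourier support in $\tilde I_N$ and, for $|t|\le T$,
\begin{gather}
\|\varphi-S(t)h\|_{L^2}+\|(\cL+V\partial_x)\varphi\|_{L^2}\lesssim N^{-a},\label{eq:test1}\\
\|\varphi\|_{L^2}+N^{-1-\delta}\|\cL\varphi\|_{L^2}\lesssim1.\label{eq:test2}
\end{gather}
\end{prop}

\begin{proof}
To keep the Fourier support under control we truncate the exponential. Set
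\[
E(z):=\sum_{j=0}^J\frac{z^j}{j!},\qquad\varphi:=\sum_{k\in I_N}\hat h(k)\,e_k\,E(\theta_k).
\]
The support properties follow from $(J+1)d\epsilon\le\frac12$. By Young's inequality, any family $(f_k)$ satisfies
\begin{equation}\label{eq:young}
\Big\|\sum_{k\in I_N}\hat h(k)\,e_kf_k\Big\|_{L^2}\le\|f_k\|_A.
\end{equation}
Lemma \ref{lem:phase} and \eqref{eq:delta} give $\|\theta_k\|_A\lesssim N^{-a}\le1$. Hence $\|E(\theta_k)-1\|_A\lesssim N^{-a}$. Since $S(t)h=\sum_k\hat h(k)e_k$, this bounds the first term in \eqref{eq:test1}.

For the second term we need an approximate chain rule. If $k\in I_N$ and $|\eta|,|\zeta|\le N$, then
\[
|\omega(k+\eta+\zeta)-\omega(k+\eta)-\omega(k+\zeta)+\omega(k)|\le|\eta||\zeta|\sup_{|\xi|\le4N}|\omega''(\xi)|\lesssim N^{\alpha-1}|\eta||\zeta|.
\]
So for families $(f_k)$ and $(\tilde f_k)$ of degree at most $N$,
\[
\|\cL_k(f_k\tilde f_k)-f_k\cL_k\tilde f_k-\tilde f_k\cL_kf_k\|_A\lesssim N^{\alpha-1}\|\partial_xf_k\|_A\|\partial_x\tilde f_k\|_A.
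\]
Take $f_k=\theta_k$ and $\tilde f_k=\theta_k^{j-1}$. By induction on $j\le J$, the $A$ norm of $\cL_k(\theta_k^j)-j\theta_k^{j-1}\cL_k\theta_k$ is $O(N^{\alpha-1}\|\partial_x\theta_k\|_A^2)$. As $\cL_k1=0$, it follows that
\[
\cL_k\big(E(\theta_k)\big)=E'(\theta_k)\cL_k\theta_k+R_k,\qquad\|R_k\|_A\lesssim N^{1-\alpha+2\delta}.
\]
Now use $\cL_k\theta_k=-ikV+\rho_k$ and $E(z)-E'(z)=z^J/J!$ to obtain
\[
e_k^{-1}(\cL+V\partial_x)\big(e_kE(\theta_k)\big)=ikV\frac{\theta_k^J}{J!}+E'(\theta_k)\big(\rho_k+V\partial_x\theta_k\big)+R_k.
\]
By Lemma \ref{lem:phase}, the last two terms have $A$ norm $O(N^{1-\alpha+2\delta})$. Since $1-\alpha+\delta\le-\frac12(\alpha-1)$, the first has $A$ norm
\[
\lesssim N^{1+\delta-J(\alpha-1)/2}\le N^{\delta-1}\le N^{1-\alpha+2\delta}.
\]
As $1-\alpha+2\delta\le-a$, inequality \eqref{eq:young} completes the proof of \eqref{eq:test1}. Finally, \eqref{eq:test2} follows from \eqref{eq:test1} and $\|V\partial_x\varphi\|_{L^2}\le3N\|V\|_A\|\varphi\|_{L^2}$.
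\end{proof}

\section{Smoothing estimates}\label{sec:smoothing}

\subsection{The remainder}
The part of the nonlinearity that is not accounted for by $V$ can be estimated with room to spare.

\begin{prop}\label{prop:rem}
There is $b>a$, independent of $N$ and $h$, such that the function $\varphi$ of Proposition \ref{prop:test} satisfies
\[
\Big|\int_0^t\big(P(u)-mu-Vu,\ \partial_x\varphi\big)\,dt'\Big|\lesssim N^{-s-b},\qquad|t|\le T.
\]
\end{prop}

\begin{proof}
The coefficients $c_0$ and $c_1$ do not contribute. The terms of degree $n$ in $mu+Vu$ carry the factor $nc_n$, which we distribute over the $n$ possible positions of the last factor $u$. By the definition of $\mu_n$,
\[
\big(P(u)-mu-Vu,\ \partial_x\varphi\big)=\sum_{n=2}^dc_n\sum_{\xi_0+\dots+\xi_n=0}i\xi_0\,\mu_n(\xi_1,\dots,\xi_n)\,\Pi,\qquad\Pi:=\hat\varphi(\xi_0)\prod_{j=1}^n\hat u(\xi_j).
\]
Here $\xi_0\in\tilde I_N$ and all $\xi_j$ are nonzero. By \eqref{eq:U} the series converges absolutely, with a bound uniform in time, so we may integrate it term by term. By symmetry it suffices to estimate the terms with $|\xi_1|\ge\dots\ge|\xi_n|$. For these, $|\xi_1|\gtrsim N$.

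Put $\Phi:=|\hat\varphi|+N^{-1-\delta}|\hat{\cL\varphi}|$. It is supported in $\tilde I_N$, and $\|\Phi\|_{\ell^2}\lesssim1$ by \eqref{eq:test2}. With $\Omega$ as in Lemma \ref{lem:cases}, set
\[
G:=\Phi(\xi_0)\prod_{j=1}^nU(\xi_j),\qquad W:=\frac N{1+|\xi_1|^{-1-\delta}|\Omega|}.
\]
We have $|\Pi|\le G$, and \eqref{eq:dt} gives $|(\partial_t+i\Omega)\Pi|\lesssim|\xi_1|^{1+\delta}G$. Combining the trivial bound for $\int_0^t\Pi\,dt'$ with the identity
\[
i\Omega\int_0^t\Pi\,dt'=\Pi(0)-\Pi(t)+\int_0^t(\partial_{t'}+i\Omega)\Pi\,dt',
\]
we find
\[
\Big|\xi_0\int_0^t\Pi\,dt'\Big|\lesssim W\Big(G(0)+G(t)+\int_{-T}^TG(t')\,dt'\Big).
\]
It therefore suffices to prove, at each fixed time, that
\begin{equation}\label{eq:static}
\sum WG\lesssim N^{-s-b}\quad\text{for some }b>a,
\end{equation}
where the sum runs over any one of the three regions of Lemma \ref{lem:cases}.

\smallskip
\noindent\textbf{Case (a).}
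Here $W\lesssim|\xi_1|^{1+\delta-\alpha}\lesssim N^{1+\delta-\alpha}$. Fix $\xi_0,\xi_3,\dots,\xi_n$. Since $|\xi_1|,|\xi_2|>\epsilon N$, Cauchy-Schwarz bounds the sum of $U(\xi_1)U(\xi_2)$ by $O(N^{-2s})$. Also $\|\Phi\|_{\ell^1}\lesssim N^{1/2}$, and $\|U\|_{\ell^1}\lesssim1$ if $n\ge3$. So $\sum WG\lesssim N^{\frac32+\delta-\alpha-2s}$. By \eqref{eq:delta}, this is \eqref{eq:static} with
\[
b=(\alpha-1-2\delta)+\big(s+\delta-\tfrac12\big)>a.
\]

In the other two cases $d\ge3$, so $\delta=0$ and $s>\frac12$. Let $\gamma>0$ be small, with $1+3\gamma\le2s$. From $N\lesssim|\xi_1|$ and $\lb\Omega/N\rb\lesssim|\xi_1|^3$ we get
\begin{equation}\label{eq:W}
W\lesssim|\xi_1|\lb\Omega/N\rb^{-1}\lesssim|\xi_1|^{1+3\gamma}\lb\Omega/N\rb^{-1-\gamma}.
\end{equation}
We will fix $\xi_4,\dots,\xi_n$ and apply Lemma \ref{lem:count}, with $f_0=\Phi$ and with $f_1,f_2,f_3$ the restrictions of $|\xi|^sU$ to the ranges of $\xi_1,\xi_2,\xi_3$.

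\smallskip
\noindent\textbf{Case (b).}
Here $|\xi_1|^{1+3\gamma}\lesssim N^{1+3\gamma-3s}|\xi_1\xi_2\xi_3|^s$. By \eqref{eq:W} and Lemma \ref{lem:count}(i),
\[
\sum WG\lesssim N^{1+3\gamma-3s}N^{1-\alpha/2}\|U\|_{\ell^1}^{n-3}.
\]
This is \eqref{eq:static} with $b=a(3,\alpha)-3\gamma$, which exceeds $a$ for small $\gamma$.

\smallskip
\noindent\textbf{Case (c).}
Now $d\ge4$. Put $\sigma:=s-\frac12-\gamma$ and $\beta:=\frac{2s+\sigma}{\alpha+1}$. Then $0\le\sigma\le\beta$ and $2s=\alpha\beta+(\beta-\sigma)$, so
\[
|\xi_2\xi_3|^s|\xi_4|^\sigma\approx|\xi_2|^{2s}|\xi_4|^\sigma\ge\big(|\xi_2|^\alpha|\xi_4|\big)^\beta\gtrsim N^{\alpha\beta}.
\]
As $|\xi_1|\approx N$, this gives $|\xi_1|^{1+3\gamma}\lesssim N^{1+3\gamma-s-\alpha\beta}|\xi_1\xi_2\xi_3|^s|\xi_4|^\sigma$. By \eqref{eq:W} and Lemma \ref{lem:count}(ii),
\[
\sum WG\lesssim N^{1+3\gamma-s-\alpha\beta}\big\||\xi|^\sigma U\big\|_{\ell^1}\|U\|_{\ell^1}^{n-4}.
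\]
Both norms are $O(1)$ by \eqref{eq:U}, because $s-\sigma>\frac12$. So \eqref{eq:static} holds with
\[
b=\alpha\beta-1-3\gamma\ge\tfrac\alpha{\alpha+1}\big(3s-\tfrac12\big)-1-4\gamma=a(4,\alpha)-4\gamma,
\]
which again exceeds $a$ for small $\gamma$.
\end{proof}

\subsection{Proof of smoothing}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $u$ now denotes the gauged solution, and put $w(t):=u(t)-S(t)g$. Take $N$, $h$ and $\varphi$ as in Proposition \ref{prop:test}. The pairing $(u,\varphi)$ is a finite sum of $C^1$ functions of time, and by \eqref{eq:gauged},
\[
\frac d{dt}(u,\varphi)=\big(P(u)-mu-Vu,\ \partial_x\varphi\big)+\big(u,(\cL+V\partial_x)\varphi\big).
\]
Since $(S(t)g,S(t)h)=(g,h)$, we also have
\[
\big(w(t),S(t)h\big)=\big(u(t),S(t)h-\varphi(t)\big)-\big(g,h-\varphi(0)\big)+\int_0^t\frac d{dt'}(u,\varphi)\,dt'.
\]
Apply \eqref{eq:test1} and Proposition \ref{prop:rem}, and take the supremum over $h$. This gives
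\[
\|Q_Nw(t)\|_{L^2}\lesssim N^{-a}\Big(\|\tilde Q_Nu(t)\|_{L^2}+\|\tilde Q_Ng\|_{L^2}+\int_{-T}^T\|\tilde Q_Nu(t')\|_{L^2}\,dt'\Big)+N^{-s-b}.
\]
Multiply by $N^{s+a}$ and take the $\ell^2$ norm over $N\ge M$, with $M$ dyadic. The sets $\tilde I_N$ have bounded overlap, so Minkowski's inequality yields
\begin{equation}\label{eq:tail}
\sup_{|t|\le T}\|Q_{\ge M}w(t)\|_{H^{s+a}}\lesssim\sup_{|t|\le T}\|Q_{\ge M/2}u(t)\|_{H^s}+M^{a-b}.
\end{equation}
As $w$ has mean zero, the case $M=1$ bounds $w(t)$ in $H^{s+a}$. The set $\{u(t):|t|\le T\}$ is compact in $H^s$, so the right side of \eqref{eq:tail} tends to zero as $M\to\infty$. Thus $w$ is the uniform limit in $H^{s+a}$ of its Fourier truncations, each of which is continuous in time. Hence $w\in C([-T,T],H^{s+a})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} A.~Ai and G.~Liu, \emph{The dispersion generalized Benjamin-Ono equation}, arXiv:2407.01472.

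\bibitem{BIT} A.~V.~Babin, A.~A.~Ilyin and E.~S.~Titi, \emph{On the regularization mechanism for the periodic Korteweg-de Vries equation}, Comm. Pure Appl. Math. \textbf{64} (2011), 591--648.

\bibitem{B} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II. The KdV-equation}, Geom. Funct. Anal. \textbf{3} (1993), 209--262.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Multilinear estimates for periodic KdV equations, and applications}, J. Funct. Anal. \textbf{211} (2004), 173--218.

\bibitem{COS} S.~Correia, F.~Oliveira and J.~D.~Silva, \emph{Sharp local well-posedness and nonlinear smoothing for dispersive equations through frequency-restricted estimates}, arXiv:2302.03575.

\bibitem{ET} M.~B.~Erdo\u{g}an and N.~Tzirakis, \emph{Global smoothing for the periodic KdV evolution}, Int. Math. Res. Not. IMRN (2013), 4589--4614.

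\bibitem{HIKK} S.~Herr, A.~D.~Ionescu, C.~E.~Kenig and H.~Koch, \emph{A para-differential renormalization technique for nonlinear dispersive equations}, Comm. Partial Differential Equations \textbf{35} (2010), 1827--1875.

\bibitem{MT} L.~Molinet and T.~Tanaka, \emph{Refined bilinear Strichartz estimates with application to the well-posedness of periodic generalized KdV type equations}, J. Hyperbolic Differ. Equ. \textbf{22} (2025), 225--260.

\bibitem{MV} L.~Molinet and S.~Vento, \emph{Improvement of the energy method for strongly nonresonant dispersive equations and applications}, Anal. PDE \textbf{8} (2015), 1455--1495.

\bibitem{OS} S.~Oh and A.~G.~Stefanov, \emph{Smoothing and growth bound of periodic generalized Korteweg-de Vries equation}, arXiv:2001.08984.

\bibitem{Sa1} A.~R.~Said, \emph{Regularity results on the flow maps of periodic dispersive Burgers type equations and the Gravity-Capillary equations}, arXiv:2103.03576.

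\bibitem{Sa2} A.~R.~Said, \emph{On the Cauchy problem of dispersive Burgers type equations}, arXiv:2103.03588.

\bibitem{Sh} J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{Shin} W.~Shin, \emph{Nonlinear smoothing for the periodic dispersion generalized Benjamin-Ono equations with polynomial nonlinearity}, arXiv:2410.13151.

\bibitem{T} T.~Tao, \emph{Global well-posedness of the Benjamin-Ono equation in $H^1(\mathbf R)$}, J. Hyperbolic Differ. Equ. \textbf{1} (2004), 27--49.

\bibitem{Z} A.~Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. \textbf{50} (1974), 189--201.

\end{thebibliography}

\end{document}
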